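# Heights of minors in rank two

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\varphi$ be an $n\times n$ matrix of rank two over a regular local ring. If the ideal of $2\times 2$ minors of $\varphi$ is proper, then its height is known to be at most $n$, and the value $n-1$ is easily attained. Eisenbud, Huneke, and Ulrich asked for sharp bounds in small rank, and specifically whether the height is at most $3$ when $n=4$. The answer is no. The sharp bound is $n$ for $n=4$ and $n=5$ in every characteristic, and for $n=6$ in characteristic two. We also answer, for non-square matrices of rank two, their question about the ideal of entries of a matrix without generalized zero rows or columns.

&nbsp;

Let $(R,\mathfrak m)$ be a regular local ring and $\varphi$ be an $n\times m$ matrix with entries in $R$. Write $I_i(\varphi)$ for the ideal generated by the $i\times i$ minors of $\varphi$. The rank of $\varphi$ is the largest $i$ with $I_i(\varphi)\ne0$. Problem 4 of Eisenbud, Huneke, and Ulrich [4] asks for sharp bounds on the heights of these ideals when the rank is small, and it singles out one case.

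**Question.** *If $\varphi$ is a $4\times4$ matrix of rank two and $I_2(\varphi)\neq R$, is the height of $I_2(\varphi)$ at most $3$?*

Suppose that $\varphi$ has rank two, $m\ge n$, and $I_2(\varphi)\ne R$. Bruns [1] proved that $\operatorname{ht}I_2(\varphi)\le m+n-3$, with no regularity hypothesis. For regular rings, the work of Faltings [5], as extended in [4, Theorem C], gives $\operatorname{ht}I_2(\varphi)\le\max\{m-1,n\}$. Two generic rows, padded with zeros, give height $m-1$, so only square matrices are in doubt.

Fix $p$, either zero or a prime. For $n\ge3$, let $h(n)$ be the largest height of a proper ideal $I_2(\varphi)$, as $\varphi$ ranges over the $n\times n$ matrices of rank two over regular local rings of characteristic $p$. Then $h(n)$ is $n-1$ or $n$. The generic alternating matrix shows that $h(3)=3$, as is noted in [4].

Problem 2 of [4] asks whether the bounds improve for matrices without generalized zero rows or columns. Here $\varphi$ has a *generalized zero row* if some linear combination of its rows, with at least one unit coefficient, vanishes. Generalized zero columns are defined likewise.

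**Theorem.** *With the above notation, the following statements hold.*

**(a)** *In every characteristic, $h(4)=4$ and $h(5)=5$.*

**(b)** *If $p=2$, then $h(6)=6$.*

*Now let $m\ge n\ge3$, and let $\varphi$ be an $n\times m$ matrix of rank two, with no generalized zero row or column, over a regular local ring $R$ of characteristic $p$.*

**(c)** *One has $\operatorname{ht}I_2(\varphi)\le h(n)$, and this bound is sharp.*

**(d)** *Suppose that $I_1(\varphi)\ne R$. Unless $m=n$ and $h(2n)=2n$, one has $\operatorname{ht}I_1(\varphi)\le m+n-1$, and this bound is sharp. The exception occurs: if $p=2$ and $m=n=3$, then the sharp bound is $6$.*

In the situation of (d), the bound supplied by [4, Theorem B] is $m+n$.

The extremal matrices come from vector bundles of rank two, and we claim no novelty for the bundles. What matters here is how few sections suffice to generate them.

- The $4\times4$ matrix is a morphism from $\mathbb P^3$ to the Grassmannian of lines in $\mathbb P^3$. Such morphisms appear in the work of Tango [14] and of Mohan Kumar, Peterson, and Rao [10].
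- The formula of section 2 is a coordinate version of the Cayley bundle on a five-dimensional quadric [11]. Its pull-back to $\mathbb P^5$ in characteristic two is Tango's bundle [14].
- The use of Frobenius powers to build rank two bundles on $\mathbb P^4$ is due to Mohan Kumar [9]; see also [10].
- In characteristic zero we use the Horrocks–Mumford bundle [7].

We do not determine $h(n)$ for $n\ge7$, or for $n=6$ when $p\ne2$, and we do not treat ranks greater than two. By Corollary 1.5, the equality $h(n)=n$ requires a non-trivial rank two bundle on the punctured spectrum of a regular local ring of dimension $n$. What is left of the rank two problem is therefore part of the local splitting problem for such bundles.

**Question.** *Is $h(n)=n-1$ for all $n\ge7$?*

## 1. Preliminary facts.

We use two classical height inequalities.

- (Eagon and Northcott [3].) Over a Noetherian ring, every minimal prime of the ideal of $2\times2$ minors of a $2\times N$ matrix has height at most $N-1$.
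- (Serre [12, Chapter V, Theorem 3].) If $\mathfrak p$ and $\mathfrak q$ are primes of a regular local ring, then every minimal prime of $\mathfrak p+\mathfrak q$ has height at most $\operatorname{ht}\mathfrak p+\operatorname{ht}\mathfrak q$.

Let $E$ be a finitely generated reflexive module of rank two over the regular local ring $R$. Since $R$ is factorial, we may fix an isomorphism $(\bigwedge^2E)^{**}\cong R$ and regard $u\wedge v$ as an element of $R$, for $u,v\in E$. The map $E\to E^*$ which sends $u$ to $u\wedge(-)$ is an isomorphism in codimension one; hence, it is an isomorphism. For a list $\boldsymbol u=u_1,\dots,u_N$ of elements of $E$, let $P(\boldsymbol u)$ be the ideal generated by all $u_i\wedge u_j$. In any two-dimensional vector space,

$$(s\wedge t)(s'\wedge t')-(s\wedge t')(s'\wedge t)=(s\wedge s')(t\wedge t').\tag{1.1}$$

**Observation 1.2.** *If $\varphi$ is an $n\times m$ matrix of rank two over $R$, then there are a reflexive module $E$ of rank two and lists $\boldsymbol s=s_1,\dots,s_n$ and $\boldsymbol t=t_1,\dots,t_m$ in $E$ such that*
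$$\varphi=(s_i\wedge t_j)\quad\text{and}\quad I_2(\varphi)=P(\boldsymbol s)P(\boldsymbol t).$$

*Proof.* Take $E=(\operatorname{im}\varphi)^{**}\subseteq R^n$, and let $t_j$ be column $j$ of $\varphi$. The $i^{\text{th}}$ coordinate function on $E$ has the form $s_i\wedge(-)$. The formula for $I_2(\varphi)$ follows from (1.1). ∎

**Lemma 1.3.** *Assume that $\dim R\ge3$ and that $P(u_1,\dots,u_N)$ is $\mathfrak m$-primary. Then $E$ is locally free on the punctured spectrum $U$ of $R$. Furthermore:*

**(a)** *if $E$ is free, then $\dim R\le N-1$; and*

**(b)** *if $E$ is not free, then, for each $u\in E$, the ideal $u\wedge E$ is contained in a prime of height at most two.*

*Proof.* Wherever $u_i\wedge u_j$ is a unit, the identity
$$(u_i\wedge u_j)\,e=(e\wedge u_j)\,u_i+(u_i\wedge e)\,u_j$$
shows that $u_i,u_j$ is a basis for $E$. So $E$ is locally free on $U$. Assertion (a) is the Eagon–Northcott bound.

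For (b), suppose first that $u\wedge E$ lies in no prime of $U$. Then
$$0\to\mathcal O_U\xrightarrow{\ u\ }\widetilde E|_U\xrightarrow{\ u\wedge(-)\ }\mathcal O_U\to0$$
is exact. It splits, because $\operatorname H^1(U,\mathcal O_U)=\operatorname H^2_{\mathfrak m}(R)=0$. Thus $E=\Gamma(U,\widetilde E)$ is free, contrary to hypothesis. Consequently, $u\wedge E\subseteq\mathfrak q$ for some $\mathfrak q\in U$. The ideal $(u\wedge E)_{\mathfrak q}$ has two generators, and Krull's height theorem applies. ∎

The next result is the rank two case of Faltings' bound [5]. We include the short argument.

**Proposition 1.4.** *If $\dim R\ge3$ and $P(u_1,\dots,u_N)$ is $\mathfrak m$-primary, then $\dim R\le N$.*

*Proof.* The hypotheses force $N\ge3$. By Lemma 1.3 (a), we may assume that $E$ is not free. By induction on $N$, we may assume that $P(u_2,\dots,u_N)$ is not $\mathfrak m$-primary. This ideal then lies in a prime of $U$, where it is generated by the $2\times 2$ minors of a $2\times(N-1)$ matrix. Hence it lies in a prime $\mathfrak q$ of height at most $N-2$. Lemma 1.3 (b) provides a prime $\mathfrak p\supseteq u_1\wedge E$ of height at most two. The ideal $\mathfrak p+\mathfrak q$ contains $P(u_1,\dots,u_N)$, so Serre's inequality gives $\dim R\le N$. ∎

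**Corollary 1.5.** *Let $n\ge3$.*

**(a)** *Over a regular local ring of characteristic $p$, every minimal prime of $P(u_1,\dots,u_n)$ has height at most $h(n)$.*

**(b)** *One has $n-1\le h(n)\le n$.*

**(c)** *If $h(n)=n$, then some $n$-dimensional regular local ring of characteristic $p$ carries a rank two reflexive module $E$, with elements $s_1,\dots,s_n$, such that $P(\boldsymbol s)$ is $\mathfrak m$-primary. This module is locally free on the punctured spectrum, but is not free.*

*Proof.* If $P(\boldsymbol u)\ne0$, then the matrix $(u_i\wedge u_j)$ has rank two, and its $2\times2$ minors generate $P(\boldsymbol u)^2$. Localize at a minimal prime to obtain (a). The lower bound in (b) comes from two generic rows. For the remaining assertions, use Observation 1.2, localize at a minimal prime of a proper factor of $I_2(\varphi)$, and apply Proposition 1.4 and Lemma 1.3. ∎

The ideal of $2\times2$ minors of an alternating matrix contains the square of every entry. So parts (a) and (b) of the Theorem follow from Corollary 1.5 (b) and the next statement.

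**Theorem 1.6.** *Assume that $n=4$, or $n=5$, or $(n,p)=(6,2)$. Then there is an $n\times n$ alternating matrix of rank two, over an $n$-dimensional regular local ring of characteristic $p$, whose entries generate an $\mathfrak m$-primary ideal.*

**Outline of the proof 1.7.** The case $n=4$ is Example 1.8. In section 2 we attach an alternating form of rank two to each solution of
$$x_1y_1+x_2y_2+x_3y_3=z^2.$$
In section 3 we use Frobenius powers to solve this equation in regular rings of dimensions five and six. This proves Theorem 1.6 in positive characteristic. The case $(n,p)=(5,0)$ is Proposition 4.1. Parts (c) and (d) of the Theorem are proved in section 5.

**Example 1.8.** Let $k$ be any field, $R=k[a,b,c,d]_{(a,b,c,d)}$, and
$$\varphi=\begin{bmatrix}0&a^2&ac+bd&-d^2\\-a^2&0&b^2&ac-bd\\-ac-bd&-b^2&0&c^2\\d^2&bd-ac&-c^2&0\end{bmatrix}.$$
The Pfaffian of $\varphi$ is $a^2c^2-(ac+bd)(ac-bd)-b^2d^2=0$, so $\varphi$ has rank two. The ideal $I_2(\varphi)$ is proper and contains $a^4,b^4,c^4,d^4$. It has height four, which answers the first Question.

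## 2. An alternating form of rank two.

In this section, $R$ is a domain with fraction field $K$, and $x,y\in R^3$ and $z\in R$ satisfy
$$x\cdot y=z^2\ne0.\tag{2.1}$$
We use the ordinary dot product and cross product, and $e_1,e_2,e_3$ is the standard basis. Let
$$L=\{(a,b)\in R^3\oplus R^3\mid a\cdot y=b\cdot x\}.$$
Define an alternating form on $L$ by
$$\langle(a,b),(a',b')\rangle=\det(x,a,a')+z\,(a\cdot b'-a'\cdot b)+\det(y,b,b').\tag{2.2}$$
All of its values lie in the ideal $(x_1,x_2,x_3,y_1,y_2,y_3,z)$.

**Lemma 2.3.** *For any $w_1,\dots,w_N\in L$, the matrix $(\langle w_i,w_j\rangle)$ has rank at most two.*

*Proof.* For $w=(a,b)\in L$, put $\sigma(w)=za+y\times b$. The identities
$$\det(x,a,y\times b)=(x\cdot y)(a\cdot b)-(x\cdot b)(a\cdot y),$$
$$\det(x,y\times b,y\times b')=(x\cdot y)\det(y,b,b')$$
hold over every commutative ring. If $w'=(a',b')$, then they combine with (2.1) to give
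$$\det(x,\sigma(w),\sigma(w'))=z^2\langle w,w'\rangle+z\big[(x\cdot b)(a'\cdot y)-(x\cdot b')(a\cdot y)\big].$$
The bracket is zero, because $w$ and $w'$ are in $L$. So $z^2\langle\ ,\ \rangle$ is the pull-back of an alternating form on the two-dimensional vector space $K^3/Kx$. ∎

For $i\ne j$, the pair
$$w_{ij}=(x_je_i,\;y_ie_j)$$
belongs to $L$. If $x_3=fy_3$ for some $f\in R$, then $L$ also contains
$$v=(fe_3,\;e_3).$$

**Observation 2.4.** *If $\{i,j,\ell\}=\{1,2,3\}$, then*
$$\langle w_{ij},w_{\ell j}\rangle=\pm x_j^3\quad\text{and}\quad\langle w_{ij},w_{i\ell}\rangle=\pm y_i^3.$$
*If $x_3=fy_3$, then*
$$\langle v,w_{12}\rangle=fx_2^2-y_1^2\quad\text{and}\quad\langle v,w_{21}\rangle=y_2^2-fx_1^2.$$

*Proof.* In all four cases, both dot products in (2.2) vanish. What remains is, respectively,
$$x_j^2\det(x,e_i,e_\ell),\qquad y_i^2\det(y,e_j,e_\ell),$$
$$fx_2\det(x,e_3,e_1)+y_1\det(y,e_3,e_2),\qquad fx_1\det(x,e_3,e_2)+y_2\det(y,e_3,e_1).\qquad∎$$

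## 3. We solve the quadric equation with Frobenius powers.

**Proposition 3.1.** *Theorem 1.6 holds for $n=5$ and every prime $p$.*

*Proof.* Let $k$ be a field of characteristic $p$, and let $R$ be $k[\alpha_1,\alpha_2,\beta_1,\beta_2,\gamma]$ localized at the origin. Put $g=\gamma^2-\alpha_1\beta_1-\alpha_2\beta_2$, and take
$$x=(\alpha_1^p,\alpha_2^p,g^{p-1}),\qquad y=(\beta_1^p,\beta_2^p,g),\qquad z=\gamma^p.$$
The Frobenius map is additive, so
$$x\cdot y=(\alpha_1\beta_1+\alpha_2\beta_2+g)^p=z^2.$$
Thus (2.1) holds. Moreover, $x_3=fy_3$ for $f=g^{p-2}$, so the element $v$ is available.

Let $\varphi$ be the matrix of the form (2.2) on the five elements
$$v,\quad w_{12},\quad w_{32},\quad w_{31},\quad w_{21}.$$
It is alternating, its entries lie in $\mathfrak m$, and its rank is at most two by Lemma 2.3. According to Observation 2.4, the cyclically consecutive pairs contribute the entries
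$$fx_2^2-y_1^2,\quad x_2^3,\quad y_3^3,\quad x_1^3,\quad y_2^2-fx_1^2,$$
up to sign. In particular, $\varphi\ne0$, and so its rank is exactly two.

A prime which contains these five entries contains $\alpha_1$, $\alpha_2$, and $g$. It then contains $\beta_1$ and $\beta_2$, and finally $\gamma$. Hence it is $\mathfrak m$. ∎

**Proposition 3.2.** *Theorem 1.6 holds for $(n,p)=(6,2)$.*

*Proof.* Let $k$ be a field of characteristic two, and let $R$ be $k[\alpha_1,\alpha_2,\alpha_3,\beta_1,\beta_2,\beta_3]$ localized at the origin. Equation (2.1) is satisfied by
$$x_i=\alpha_i^2,\qquad y_i=\beta_i^2,\qquad z=\alpha_1\beta_1+\alpha_2\beta_2+\alpha_3\beta_3.$$
The matrix of (2.2) on the six elements $w_{ij}$ has entries in $\mathfrak m$, and its rank is at most two by Lemma 2.3. By Observation 2.4, each $\alpha_i^6$ and each $\beta_i^6$ is one of its entries. ∎

## 4. Five sections generate the Horrocks–Mumford bundle.

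Let $\mathcal F$ be the Horrocks–Mumford bundle on $\mathbb P^4_{\mathbb C}$, and let $H$ be the hyperplane class. We need four properties of this rank two bundle.

1. Its total Chern class is $1+5H+10H^2$.
2. The space $\operatorname H^0(\mathcal F)$ has dimension four, and it generates $\mathcal F$ away from twenty-five lines.
3. The zero scheme of a general section of $\mathcal F$ is an abelian surface.
4. The bundle $\mathcal F(1)$ is globally generated.

The first three properties are established in [7]. For the fourth, see [2] or the survey [8].

**Proposition 4.1.** *There is a surjection $\mathcal O^4\oplus\mathcal O(-1)\to\mathcal F$. Consequently, Theorem 1.6 holds for $(n,p)=(5,0)$.*

*Proof.* An abelian surface contains no line. By (3), we may choose a section $s$ of $\mathcal F$, and a point on each of the twenty-five lines, so that $s$ vanishes at none of these points. By (4), a general section $t$ of $\mathcal F(1)$ satisfies $s\wedge t\ne0$ at each of the points.

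A basis of $\operatorname H^0(\mathcal F)$, together with $t$, defines a map
$$\mathcal V=\mathcal O^4\oplus\mathcal O(-1)\longrightarrow\mathcal F.$$
Let $D$ be the scheme defined by its $2\times2$ minors. By (2), $D$ is supported on the twenty-five lines. It misses a point of each line, so it is finite.

The expected codimension of $D$ is $5-2+1=4$. The Thom–Porteous formula [6, Theorem 14.4] therefore applies. It shows that the length of $D$ is, up to sign, the coefficient of $H^4$ in
$$\frac{c(\mathcal V)}{c(\mathcal F)}=(1-H)(1-5H+15H^2-25H^3-25H^4).$$
This coefficient is $-25+25=0$. Hence $D$ is empty, and the map is surjective.

The pairwise wedge products of our five sections are forms of degree five or six, with no common zero on $\mathbb P^4$. They constitute an alternating $5\times5$ matrix of rank two over the homogeneous coordinate ring of $\mathbb P^4$. Localize at the irrelevant ideal. ∎

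This completes the proof of Theorem 1.6, and hence of parts (a) and (b) of the Theorem.

## 5. Matrices without zero rows or columns.

Throughout this section, $m\ge n\ge3$, and the rank two matrix $\varphi=(s_i\wedge t_j)$ is written as in Observation 1.2. Each of the lists $\boldsymbol s$ and $\boldsymbol t$ spans $E$ over the fraction field. Therefore, a generalized zero row amounts to a relation on $\boldsymbol s$ with a unit coefficient, and a generalized zero column amounts to such a relation on $\boldsymbol t$. If some $s_i\wedge s_j$ is a unit, then every other $s_\ell$ is a combination of $s_i$ and $s_j$; the same applies to $\boldsymbol t$. Hence,

$$\text{if $\varphi$ has no generalized zero row or column, then }P(\boldsymbol s)+P(\boldsymbol t)\subseteq\mathfrak m.\tag{5.1}$$

The following test handles our examples.

**Observation 5.2.** *Let $R$ be a polynomial ring over a field $k$, localized at the origin. Suppose that the entries of $\varphi$ are forms of a single degree. If the rows of $\varphi$ are linearly independent over $k$, then $\varphi$ has no generalized zero row. The same holds for columns.*

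*Proof.* Take the terms of lowest degree in a relation with a unit coefficient. ∎

**Proposition 5.3.** *Part (c) of the Theorem holds.*

*Proof.* Since $I_2(\varphi)\subseteq P(\boldsymbol s)$, the inequality follows from (5.1) and Corollary 1.5 (a). We show that it is sharp.

If $h(n)=n-1$, let $\varphi=AB$, where $A$ and $B$ are generic matrices of sizes $n\times2$ and $2\times m$. The ideal $I_2(\varphi)=I_2(A)I_2(B)$ has height $n-1$, and Observation 5.2 applies.

If $h(n)=n$, take $R$, $E$, and $\boldsymbol s$ from Corollary 1.5 (c). After passing to $R[X]_{\mathfrak mR[X]}$, we may assume that the residue field is infinite. No relation on $\boldsymbol s$ has a unit coefficient. Indeed, if one did, then some $s_i$ could be deleted without changing $P(\boldsymbol s)$, in violation of Proposition 1.4. When $m=n$, take $\boldsymbol t=\boldsymbol s$.

When $m>n$, choose $r$ so large that $M=\mathfrak m^rE$ needs at least $m$ generators. The analytic spread of $M$ is at most
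$$\dim R+\operatorname{rank}M-1=n+1;$$
see [13, section 2]. So $m$ general elements $t_1,\dots,t_m$ of $M$ are part of a minimal generating set of $M$, and they generate a reduction of $M$. A free module has no proper reduction. Thus $\boldsymbol t$ generates $E$ on the punctured spectrum, and $P(\boldsymbol t)$ contains a power of $\mathfrak m$.

In both cases, the matrix $(s_i\wedge t_j)$ has no generalized zero row or column, and its ideal of $2\times2$ minors, $P(\boldsymbol s)P(\boldsymbol t)$, has height $n$. ∎

**Proposition 5.4.** *Part (d) of the Theorem holds.*

*Proof.* Join $\boldsymbol s$ and $\boldsymbol t$ into a single list of $m+n$ elements. By (5.1), the ideal
$$P(\boldsymbol s,\boldsymbol t)=P(\boldsymbol s)+P(\boldsymbol t)+I_1(\varphi)$$
is proper. Let $\mathfrak p$ be one of its minimal primes. Corollary 1.5 gives
$$\operatorname{ht}I_1(\varphi)\le\operatorname{ht}\mathfrak p\le h(m+n)\le m+n.\tag{5.5}$$

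Suppose that $\operatorname{ht}I_1(\varphi)=m+n$. Then equality holds throughout (5.5), and Lemma 1.3 (a) shows that $E_{\mathfrak p}$ is not free. By Lemma 1.3 (b), each of the $n$ ideals $s_i\wedge E_{\mathfrak p}$ lies in a prime of $R_{\mathfrak p}$ of height at most two. The sum of these primes contains $I_1(\varphi)_{\mathfrak p}$, so Serre's inequality gives $m+n\le2n$. It follows that $m=n$ and $h(2n)=2n$. This proves the asserted inequality.

The value $m+n-1$ is attained by the matrix whose first row and first column consist of distinct indeterminates, and whose other entries are zero. This matrix, which appears in the introduction to [4], has rank two and passes the test of Observation 5.2.

Finally, let $p=2$ and $m=n=3$. The height is at most six, by (5.5). Adopt the notation of Proposition 3.2, and pair $w_{12},w_{23},w_{31}$ against $w_{32},w_{13},w_{21}$. The resulting matrix is
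$$\varphi=\begin{bmatrix}x_2^3&y_1^3&c_3\\c_1&x_3^3&y_2^3\\y_3^3&c_2&x_1^3\end{bmatrix},$$
where
$$c_\ell=x_1x_2x_3+y_1y_2y_3+z(x_iy_i+x_jy_j)\quad\text{for }\{i,j,\ell\}=\{1,2,3\}.$$
Its rank is at most two, by Lemma 2.3, and its upper left $2\times 2$ minor is not zero. The entries are forms of degree six, and they generate an $\mathfrak m$-primary ideal. The entries of the first column are linearly independent over $k$, as are those of the first row. By Observation 5.2, $\varphi$ has no generalized zero row or column; and $\operatorname{ht}I_1(\varphi)=6$. ∎
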